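\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
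\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\title{The growth of modules over twisted commutative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sam and Snowden asked what can be said about the Hilbert series of a finitely generated module $M$ over an arbitrary finitely generated twisted commutative algebra. We determine its leading asymptotics in characteristic zero. Unless $M$ has finite length, $\dim M_n$ grows like $\kappa^n (n!)^{1-\sigma}$, where $\sigma$ is rational and $\kappa$ is algebraic. Both numbers depend only on the support of $M$, and $\kappa$ is computed by maximizing an entropy over a moment polytope. There is no restriction on the degrees of the generators, and no boundedness or noetherian hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

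The most basic invariant of a sequence $\{M_n\}$ of symmetric group representations is the rate at which $\dim M_n$ grows. Several quite different rates occur among modules over twisted commutative algebras (tca's). Writing $\bV$ for the standard representation, we have the following examples.
\begin{enumerate}
\item[(a)] A finitely generated module over a tca finitely generated in degree~1 grows like $r^n$ for an integer $r$, up to a polynomial factor \cite{delta}.
\item[(b)] The free tca $\Sym(\bV^{\otimes d})$ has dimension $n!/(n/d)!$ in each degree $n$ divisible by $d$. Up to an exponential factor, this is $(n!)^{1-1/d}$.
\item[(c)] The coordinate ring of the variety of reducible cubic forms grows like $(n!)^{1/3}$, again up to an exponential factor.
\end{enumerate}
We show that these examples are representative. Every finitely generated module over a finitely generated tca in characteristic zero grows like a rational power of $n!$ times an exponential, and the base of the exponential is an algebraic number.

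\subsection{Statement of results}

The {\bf Hilbert series} of a module $M$ is
\[
\rH_M(t)=\sum_{n \ge 0} \dim(M_n) \frac{t^n}{n!}.
\]
Sam and Snowden proved that this series is D-finite when $M$ is bounded, meaning that the partitions occurring in $M$ have boundedly many rows \cite[Theorem~6.1]{hilbert}. Bounded modules grow at most exponentially, so this excludes (c), and (b) for $d \ge 2$. In \cite[\S 1.2]{hilbert} they asked for a description of $\rH_M$ with no such hypothesis. Our main theorem applies in that generality.

\begin{theorem} \label{thm:main}
Let $A$ be a tca over a field of characteristic~$0$, with $A_0$ the ground field, generated by finitely many elements of degree at most $d$. Let $M$ be a finitely generated $A$-module of infinite length. Then there are a rational number $\sigma=a/b$, with $1 \le a \le b \le d$, and a positive algebraic number $\kappa$ such that
\[
\lim_{n \to \infty} \left( \frac{\dim M_0+\cdots+\dim M_n}{(n!)^{1-\sigma}} \right)^{1/n} = \kappa
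\]
and
\[
\log \rH_M(t) \sim \sigma \cdot (\kappa t)^{1/\sigma} \qquad (t \to +\infty).
\]
The pair $(\sigma,\kappa)$ depends only on the radical of the annihilator of $M$.
\end{theorem}

The partial sums are needed because $M_n$ can vanish for infinitely many $n$. The {\bf radical} of an ideal is the sum of the subobjects having a power in that ideal, as in \cite{spectrum}. Thus the last assertion says that growth is governed by support, as it is in the Hilbert--Serre theorem.

We also compute the two constants. The problem reduces to the case where $M=A$ is generated in a single degree $d$, and Theorem~\ref{thm:formula} then gives the following description.
\begin{enumerate}
\item[(a)] Consider all homomorphisms from $A$ to free supercommutative tca's. Let $\mu$ be the smallest number of factors in a monomial that occurs in the image of a generator. Then $\sigma=\mu/d$.
\item[(b)] The homomorphisms that involve only monomials with $\mu$ factors form a variety with an action of a reductive group. The number $\kappa$ is given by the maximum of an entropy on the moment polytope of this variety.
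\end{enumerate}
Two consequences are worth stating here. A module either grows at most exponentially, or grows at least like $(n!)^{1/d}$ up to an exponential factor. And if $\lambda$ is a partition of $d$, then imposing any nonzero relation on $\Sym(\bS_\lambda(\bV))$ lowers its growth from $(n!)^{1-1/d}$ to at most $(n!)^{1-2/d}$.

\subsection{The method}

The usual way to study a Hilbert series is to filter the module by simpler ones. We cannot do this, since finitely generated tca's are not known to be noetherian. We use Hilbert space estimates instead.

Write $A=\Sym(U)/\fa$, and identify $A$ with the symmetric tensors in $U^{\otimes m}$ that are orthogonal to $\fa$. Each factor $U$ has $d$ tensor slots. We cut these slots into blocks, and then symmetrize or antisymmetrize blocks taken from different factors. Finer cuts give maps with smaller targets, and the upper bound comes from showing that a suitable family of these maps is injective. The relations of $A$ force the maps to satisfy the equations of the variety of homomorphisms, except for error terms in which a block straddles two factors. Our key estimate says that these terms are negligible unless the blocks can be cut further. The lower bound comes from applying a rough form of the upper bound to an auxiliary algebra.

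\subsection{Relation to previous work}

Beyond \cite{delta} and \cite{hilbert}, the closest results concern the spectrum of a tca. Draisma \cite{draisma} proved topological noetherianity. Snowden \cite{spectrum} showed that super vector spaces are needed to detect prime ideals, and that they suffice. The finite length assertion in Theorem~\ref{thm:formula} is a variant of the nilpotence theorem in \cite[\S 3]{spectrum}. Parametrizations by free tca's are central to \cite{bdes}. We borrow ideas from these last two papers, but do not use their theorems. Noetherianity was proved for certain tca's generated in degree two in \cite{nss}, and it can fail in characteristic two \cite{ganapathy}.

Theorem~\ref{thm:main} is analogous to two theorems on algebras with a polynomial identity: Regev's exponential bound for codimensions \cite{regev}, and Giambruno and Zaicev's proof of Amitsur's conjecture that the exponent exists and is an integer \cite{gz}. Factorial growth rates also occur in pattern avoidance \cite{gp,ajks}. We compare with these in \S\ref{ss:gap}.

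Three techniques come from elsewhere. Averages of transpositions are a standard tool for the infinite symmetric group \cite{okounkov}. Lemma~\ref{lem:limit} is a form of the finite dimensional quantum de Finetti theorem \cite{hm}. Entropy maximization on moment polytopes underlies the quantum functionals of \cite{cvz}.

\subsection{Open problems}

\begin{itemize}
\item Sam and Snowden asked in particular whether $\rH_M$ is always D-finite. We do not settle this. A positive answer would imply that every finitely generated tca over $\bC$ with $A_0=\bC$ is noetherian. Indeed, if a submodule $N \subset M$ needs generators in infinitely many degrees, then the submodules between $A_+N$ and $N$ give quotients of $M$ with uncountably many Hilbert series, while only countably many series in $\bQ[\![t]\!]$ are D-finite.
\item Does $\log \rH_M(t)$ agree with a polynomial in a fractional power of $t$, up to $O(\log t)$?
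\item Does $\sigma$ exist, and is it rational, in positive characteristic?
\end{itemize}

\subsection{Outline}

In \S\ref{s:prelim} we define the invariants and state the formula for the growth rate. The key estimate is proved in \S\ref{s:key}, and \S\ref{s:order} uses it to bound the power of $n!$. The sharp upper and lower bounds occupy \S\ref{s:upper} and \S\ref{s:lower}. We finish the proofs of the main theorems in \S\ref{s:proofs}, and give examples in \S\ref{s:ex}.

\section{Preliminaries} \label{s:prelim}

We work over $\bC$, except at the start of \S\ref{ss:mainproof}. We regard an object $M$ both as a sequence of representations $M_n$ of the symmetric groups $\fS_n$ and as a polynomial functor $V \mapsto M(V)$; see \cite{expos}. The space $M_n$ is the $(1,\ldots,1)$ weight space of $M(\bC^n)$, and $\bV$ is the identity functor. We write $f^\lambda$ for the dimension of the Specht module of $\lambda$, and $\lambda^\dagger$ for the transpose partition.

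If $M$ is concentrated in degree $n$, put $h(M)=\dim(M_n)/n!$. This is multiplicative on tensor products. If $n>0$ and $|\lambda|=k$ then $\fS_k$ acts freely on a basis of $(M^{\otimes k})_{nk}$, so
\begin{equation} \label{eq:h}
h(\bS_\lambda(M))=f^\lambda h(M)^k/k!.
\end{equation}

Until \S\ref{ss:mainproof} we fix $d \ge 1$ and a nonzero finite dimensional vector space $L$ with a basis, whose elements we call {\bf labels}. We put
\[
U=L \otimes \bV^{\otimes d}, \qquad A=\Sym(U)/\fa, \qquad a_m=a_m(A)=h(A_{dm}),
\]
where $\fa$ is any proper ideal. Every tca finitely generated in degree $d$ has this form.

\subsection{Palettes and patterns}

A {\bf palette} is a finite set $\cC$ of {\bf colors}. Each color $c$ has a size $r(c) \in \{1,\ldots,d\}$ and a parity, which is $+1$ (even) or $-1$ (odd). Let
\[
P=\bigoplus_{c \in \cC} \bV^{\otimes r(c)}, \qquad B=\Sym(P), \qquad B^k=\Sym^k(P),
\]
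where $P$ is graded by parity and symmetric powers are taken in the super sense. For $\bk=(k_c)_{c \in \cC}$, let $B^{\bk}$ be the summand of $B$ with $k_c$ factors of color $c$. It is a tensor product of symmetric and exterior powers, and $h(B^{\bk})=1/\bk!$, where $\bk!=\prod_c k_c!$. We put $|\bk|=\sum_c k_c$.

A {\bf pattern} on $[n]=\{1,\ldots,n\}$ is a partition of $[n]$ into {\bf blocks}, each equipped with a total order and with a color of the appropriate size. A pattern $\beta$ defines a map $\varphi_\beta \colon \bV^{\otimes n} \to B$, which distributes the tensor factors among the blocks and multiplies the results. To fix the sign, we choose once and for all an ordering of the blocks of each pattern. The patterns form a basis of $B_n=\Hom(\bV^{\otimes n},B)$.

A {\bf word} $\gamma$ of length $l$ consists of $l$ labels and a pattern on $[dl]$. It defines a map $\varphi_\gamma \colon U^{\otimes l} \to B$, and these maps form a basis of $\Hom(U^{\otimes l},B)$. We give these $\Hom$ spaces the inner products for which patterns and words are orthonormal.

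A {\bf letter} is a word of length~1. We write $|\alpha|$ for the number of blocks of a letter $\alpha$. Its parity is the product of the parities of its blocks. A word is {\bf aligned} if each block lies within one of the $l$ factors $U$, and {\bf misaligned} otherwise. Thus the aligned words are the products of letters, up to sign.

\subsection{Points}

Let $Y \subset \Hom(U,B)$ be the span of the even letters, with coordinates $y_\alpha$. Each $y \in Y$ extends to a homomorphism $\Sym(U) \to B$. Let $X(\cC) \subset Y$ be the closed cone of those $y$ that kill $\fa$. Define
\[
\mu=\mu(A)=\min \{ |\alpha| \mid \text{$y_\alpha \ne 0$ for some palette $\cC$ and some $y \in X(\cC)$} \},
\]
with $\mu=\infty$ if there is no such $\alpha$.

Suppose that $\mu$ is finite. Let $Y_\mu \subset Y$ be the span of the even letters with $\mu$ blocks, and put $X_\mu(\cC)=X(\cC) \cap Y_\mu$. Let $y \in X(\cC)$ have component $y'$ in $Y_\mu$. For $f \in \fa_{dm}$, the component of $y(f)$ in $B^{\mu m}$ is $y'(f)$. Hence
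\begin{equation} \label{eq:proj}
\text{the projection $Y \to Y_\mu$ maps $X(\cC)$ onto $X_\mu(\cC)$.}
\end{equation}
In particular, $X_\mu(\cC) \ne 0$ for some palette.

\subsection{Moment polytopes}

Decompose $P=\bigoplus_{\nu,\eps} E_{\nu,\eps} \otimes \bS_\nu(\bV)$, where $\nu$ is a partition and $\eps$ is a parity. The multiplicity spaces inherit inner products. The group of parity preserving automorphisms of $P$ is $\Gamma=\prod \GL(E_{\nu,\eps})$. It acts on $B$, $Y_\mu$ and $X_\mu(\cC)$, and its unitary subgroup preserves the inner product on $Y_\mu$.

Choose an ordered orthonormal basis of each $E_{\nu,\eps}$, and let $J$ be the disjoint union of these bases. For $j \in J$ belonging to $E_{\nu,\eps}$, put $r_j=|\nu|$ and $w_j=f^\nu/|\nu|!$. Let $e_{jj'}$ be the matrix units in the Lie algebra of $\Gamma$. Call $p \in \bR_{\ge 0}^J$ {\bf dominant} if it is weakly decreasing along each basis.

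The {\bf moment polytope} $\Delta(\cC)$ is the set of dominant $p$ for which there is a unit vector $y \in X_\mu(\cC)$ with
\[
\langle e_{jj'} y, y \rangle = \delta_{jj'} p_j \qquad \text{for all matrix units $e_{jj'}$.}
\]
Any such $p$ satisfies $\sum p_j=\mu$ and $\sum r_j p_j=d$. The following is the theorem of Mumford \cite[Appendix]{ness} and Brion \cite{brion}, applied to each irreducible component of $X_\mu(\cC)$.

\begin{theorem} \label{thm:mumford}
The set $\Delta(\cC)$ is a finite union of convex polytopes with rational vertices. Its rational points are the points $\lambda/k$, with $k \ge 1$, such that the dual of the irreducible representation of $\Gamma$ with highest weight $\lambda$ occurs in degree $k$ of the reduced ring $\bC[X_\mu(\cC)]$.
\end{theorem}

Define
\[
\Psi(p)=\prod_{j \in J} (w_j/p_j)^{p_j}, \qquad \theta=\sup \{ \Psi(p) \mid \text{$\cC$ a palette, $p \in \Delta(\cC)$} \},
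\]
where a factor with $p_j=0$ is~1. The function $\Psi$ is continuous and positive. It enters through the following count.

\begin{lemma} \label{lem:count}
Fix $\cC$. Let $\lambda$ be dominant and integral, with $\sum \lambda_j=\mu k$ and $\sum r_j\lambda_j=dk$. Let $Z$ be either the $\lambda$-isotypic component of $B$ for $\Gamma$, or its multiplicity space. Then $h(Z)$ equals $\Psi(\lambda/k)^k/(k!)^\mu$, up to a factor bounded above and below by powers of $k+1$.
\end{lemma}

\begin{proof}
Let $\rho$ be the part of $\lambda$ belonging to $E_{\nu,\eps}$. By the Cauchy formulas, the multiplicity space is the tensor product over $(\nu,\eps)$ of $\bS_\rho(\bS_\nu(\bV))$ for $\eps$ even and $\bS_{\rho^\dagger}(\bS_\nu(\bV))$ for $\eps$ odd. Since $\rho$ has boundedly many rows, $f^\rho/|\rho|!$ equals $1/\prod_i \rho_i!$ up to a polynomial factor, and the irreducible representation of $\Gamma$ has polynomially bounded dimension. So by \eqref{eq:h}, $h(Z)$ equals $\prod_j w_j^{\lambda_j}/\lambda_j!$ up to a polynomial factor. Now use Stirling's formula.
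\end{proof}

We can now state the precise form of our result.

\begin{theorem} \label{thm:formula}
If $\mu=\infty$ then $A$ has finite length. Otherwise, the supremum $\theta$ is attained and is a positive algebraic number, and the following hold.
\begin{enumerate}
\item[(a)] We have $a_m \le e^{o(m)} \theta^m/(m!)^\mu$.
\item[(b)] For each $m$ there is $m' \le m$, with $m-m'=o(m/\log m)$, such that $a_{m'} \ge e^{-o(m)} \theta^m/(m!)^\mu$.
\end{enumerate}
\end{theorem}

\section{The key estimate} \label{s:key}

In this section and the next two, all functors are evaluated on a finite dimensional Hilbert space $V$. The letter $\cH$ denotes an auxiliary Hilbert space. No constant depends on $V$ or on $\cH$.

\subsection{Harmonic vectors}

Give $U$ the tensor product inner product, with the labels orthonormal. Give $B^k$ the inner product it has as the space of supersymmetric tensors in $P^{\otimes k}$, and make the $B^k$ mutually orthogonal. Then multiplication $B^k \otimes B^{k'} \to B^{k+k'}$ has norm at most~1, and the unitary subgroup of $\Gamma$ acts by isometries.

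We also identify $B^{\bk}$ with a subspace of
\[
T^{\bk}=\bigotimes_{c \in \cC} (V^{\otimes r(c)})^{\otimes k_c}.
\]
Under this identification, multiplication $T^{\bk} \to B^{\bk}$ is the orthogonal projection $\Pi^{\bk}$ that symmetrizes the blocks of each even color and antisymmetrizes those of each odd color. The two norms on $B^{\bk}$ are related by
\begin{equation} \label{eq:norms}
\| \cdot \|^2=\frac{\bk!}{|\bk|!} \, \| \cdot \|_T^2.
\end{equation}

Let $G_m \subset U^{\otimes m}$ be the space of symmetric tensors orthogonal to $\fa(V)$. As a representation of $\GL(V)$, it is isomorphic to the degree $dm$ part of $A(V)$. We call the elements of $\cH \otimes G_m$ {\bf harmonic}. Since $\fa$ is an ideal, $G_m \subset U^{\otimes l} \otimes G_{m-l}$.

For a word $\gamma$ of length $l$, define an operator $D_\gamma$ on $\cH \otimes B \otimes U^{\otimes m}$ by
\[
D_\gamma(x \otimes b \otimes u_1 \otimes \cdots \otimes u_m)=x \otimes \varphi_\gamma(u_1 \otimes \cdots \otimes u_l) b \otimes u_{l+1} \otimes \cdots \otimes u_m.
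\]
It is $\GL(V)$-equivariant, has norm at most~1, and takes harmonic vectors to harmonic vectors. We apply it to $\psi \in \cH \otimes U^{\otimes m}$ by inserting $1 \in B$.

Let $\cO$ be the free supercommutative ring with one variable $y_\alpha$ for every letter $\alpha$, even or odd. It contains $\bC[Y]$. On vectors that are symmetric in the factors $U$, the operators $D_\alpha$ supercommute. So $y_\alpha \mapsto D_\alpha$ extends to a conjugate-linear and multiplicative assignment $q \mapsto D_q$ on $\cO$. For a word $\gamma$, define $[\gamma] \in \cO$ by
\[
[\gamma]=\begin{cases} \pm y_{\alpha_1} \cdots y_{\alpha_l} & \text{if $\varphi_\gamma=\pm \varphi_{\alpha_1} \cdots \varphi_{\alpha_l}$,} \\ 0 & \text{if $\gamma$ is misaligned.} \end{cases}
\]
Then $D_{[\gamma]}=D_\gamma$ on symmetric vectors when $\gamma$ is aligned.

An element of $\fa_{dl}$ lifts to a natural map $f \colon \bV^{\otimes dl} \to U^{\otimes l}$. Such a map is a linear combination of permutations of the slots followed by insertions of labels. For a pattern $\beta$ on $[dl]$, write $\varphi_\beta \circ f^*=\sum_\gamma b_\gamma \varphi_\gamma$, where $f^*$ is the adjoint of $f$, and put
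\[
F_{f,\beta}=\sum_\gamma \ol{b_\gamma} \, [\gamma].
\]
Let $\fb \subset \cO$ be the ideal generated by all the $F_{f,\beta}$.

\begin{lemma} \label{lem:null}
If $q \in \bC[Y]$ vanishes on $X(\cC)$, then some power of $q$ belongs to $\fb$.
\end{lemma}

\begin{proof}
Let $y \in Y$. The product map $y^l \colon U^{\otimes l} \to B$ equals $\sum_\gamma [\gamma](y) \varphi_\gamma$, where the odd variables are set to zero. Composition with $f$ and composition with $f^*$ are adjoint operations on our $\Hom$ spaces. So the coefficient of $\beta$ in $y^l \circ f$ is $F_{f,\beta}(y)$. Thus $X(\cC)$ is the zero locus of $\fb$. By the Nullstellensatz, a power of $q$ lies in the sum of $\fb$ and the ideal generated by the odd variables. The latter ideal is nilpotent.
\end{proof}

\subsection{The estimate}

Let $c$ be a color and let $K$ be a nonempty proper subset of $[r(c)]$. The {\bf $K$-part} of a block of color $c$ consists of its slots in the positions $K$. The group $\fS_{k_c}$ acts on $T^{\bk}$ by permuting the $K$-parts of these blocks and fixing all other slots.

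For an integer $s \ge 1$, let $Q^s_{c,K}$ be the projection onto the sum of the isotypic components $\lambda$ of this action with $\lambda_1 \ge s$ or $\lambda^\dagger_1 \ge s$. A permutation of whole blocks normalizes the action by an inner automorphism. Hence $Q^s_{c,K}$ commutes with $\Pi^{\bk}$, and defines a $\GL(V)$-equivariant orthogonal projection on $B$. Informally, $Q^s_{c,K}$ detects that $s$ of the blocks can be cut further.

\begin{proposition} \label{prop:key}
Let $q \in \fb$ be homogeneous of degree $l$. There is a constant $C$ such that, for all $j,k,s \ge 1$ and all $v \in \cH \otimes B^k \otimes G_m$ with $m \ge l+j$,
\[
\| D_q v \| \le C \Big( \frac{1}{j}+\frac{s}{k} \Big)^{1/2} \|v\| + C \sum_{c,K} \| Q^s_{c,K} v \|.
\]
\end{proposition}

The proposition rests on the following bound for a single misaligned word.

\begin{lemma} \label{lem:mis}
Let $\gamma$ be a misaligned word of length $l$, and put $n=dl$. There is a pair $(c,K)$ such that, for all $j,k,s \ge 1$ and all $v \in \cH \otimes B^k \otimes U^{\otimes (l+j)}$ symmetric in the factors $U$,
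\[
\| D_\gamma v \| \le \Big( \frac{1}{j}+\frac{n(s+n)}{k} \Big)^{1/2} \|v\| + \| Q^s_{c,K} v \|.
\]
\end{lemma}

\begin{proof}
Choose a block $b_0$ of $\gamma$ that meets at least two factors $U$, and let $U_0$ be one of these factors. Let $c$ be the color of $b_0$, and let $K$ be the set of positions of $b_0$ that lie in $U_0$. Since $\|D_\gamma\| \le 1$, we may assume that $Q^s_{c,K}v=0$. The spaces $B^{\bk}$ are orthogonal and $D_\gamma$ sends them to distinct such spaces, so we may also assume that $v$ involves only one $B^{\bk}$.

Regard the slots of the first $l$ factors $U$ as new blocks, as prescribed by $\gamma$. This changes $\bk$ to some $\bk'$. Let $\Lambda$ be the projection onto the labels of $\gamma$, and put $w=\Pi^{\bk'} \Lambda v$. Up to sign, $w$ is $D_\gamma v$ with those labels still attached. Until the last paragraph we use the norm $\|\cdot\|_T$.

Let $\tau_i$ exchange $U_0$ with the $i$th of the last $j$ factors. Then $\tau_i v=v$, and $w$ is the image of $v$ under an orthogonal projection. Therefore
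\[
\|w\|_T^2=\langle v,w \rangle=\Big\langle v, \frac{1}{j} \sum_i \tau_i w \Big\rangle \le \|v\|_T \cdot \Big\| \frac{1}{j} \sum_i \tau_i w \Big\|_T.
\]
The vector $w$ is symmetric in the last $j$ factors, so $\langle \tau_i w, \tau_{i'} w \rangle=\langle \tau_1 w,w \rangle$ for $i \ne i'$. Consequently, if $|\langle \tau_1 w,w \rangle| \le \eta \|w\|_T^2$, then
\begin{equation} \label{eq:eta}
\|w\|_T^2 \le (1/j+\eta) \|v\|_T^2.
\end{equation}

We now find such an $\eta$. Write $\tau_1=\tau'_0 \tau''$, where $\tau'_0$ exchanges the $K$-part of $b_0$ with the corresponding set $z$ of slots in the other factor, and $\tau''$ exchanges the remaining slots and the labels. Let $b_1,\ldots,b_{k_c}$ be the blocks of color $c$ already present in $v$. Exchanging $b_0$ and $b_i$ fixes $w$ up to sign and commutes with $\tau''$. It conjugates $\tau'_0$ to the operator $\tau'_i$ that exchanges the $K$-part of $b_i$ with $z$. Hence
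\[
\langle \tau_1 w,w \rangle=\frac{1}{k_c+1} \langle \tau'' w, \Omega w \rangle, \qquad \Omega=\tau'_0+\cdots+\tau'_{k_c}.
\]

The operator $\Omega$ is a Jucys--Murphy element. On the $\lambda$-isotypic component for the group permuting the $K$-parts of $b_0,\ldots,b_{k_c}$, its eigenvalues are contents of boxes that can be added to $\lambda$ \cite{ov}. They are thus at most $\max(\lambda_1,\lambda_1^\dagger)$ in absolute value. By assumption, the shapes occurring in $v$ have rows and columns shorter than $s$. At most $n$ new blocks have been added. By the branching rule, the shapes occurring in $\Lambda v$, for the group permuting the $K$-parts of all $k'_c$ blocks, have rows and columns shorter than $s+n$. The same holds for $w$, since $\Pi^{\bk'}$ preserves these isotypic components, and it remains true on restriction to a smaller symmetric group. So we can take $\eta=(s+n)/(k_c+1)$.

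Finally, we convert norms using \eqref{eq:norms}. Adding one block multiplies $\bk!/|\bk|!$ by a number at most~1. If $b_0$ is added last, then its contribution is $k'_c/|\bk'| \le n(k_c+1)/k$. Combining this with \eqref{eq:eta} gives the result.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Write $q$ as a finite sum of products $q'F_{f,\beta}$ of homogeneous elements. Each $D_{q'}$ is bounded, so it suffices to treat $q=F_{f,\beta}$. Since $v$ is harmonic, it is killed by applying $f^*$ to the first $l$ factors. Thus $\sum_\gamma b_\gamma D_\gamma v=0$, and so
\[
D_q v=\sum_{\gamma \text{ aligned}} b_\gamma D_\gamma v=-\sum_{\gamma \text{ misaligned}} b_\gamma D_\gamma v.
\]
Apply Lemma~\ref{lem:mis} to each term on the right.
\end{proof}

\section{The order of growth} \label{s:order}

Our goal in this section is the following rough bound.

\begin{theorem} \label{thm:rough}
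If $\mu=\infty$ then $A$ has finite length. Otherwise there is a constant $C_0 \ge 1$ such that $a_m \le C_0^m/(m!)^\mu$ for all $m$.
\end{theorem}

Call a letter {\bf simple} if it is even, its blocks have distinct colors, and each block is in increasing order. A simple letter amounts to a label and a partition of $[d]$ into blocks with parities. We regard it as a letter for the palette consisting of its own colors. There are finitely many simple letters.

\begin{proposition} \label{prop:cut}
There are $\delta>0$ and $C>1$ with the following property. If $m$ is large and $\psi \in \cH \otimes G_m$ is nonzero, then there are a simple letter $\alpha$ with $|\alpha| \ge \mu$ and an integer $k$ with $\delta m \le k \le m$ such that $\|D_\alpha^k \psi\| \ge C^{-m} \|\psi\|$.
\end{proposition}

\begin{proof}
For $K \subset [d]$ and a parity $\eps$, let $\Pi^k_{K,\eps}$ symmetrize or antisymmetrize the $K$-parts of the first $k$ factors $U$, according to $\eps$. For a simple letter $\alpha$, let $\Lambda^k$ project the first $k$ factors onto the label of $\alpha$. Put
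\[
\Pi^k_\alpha=\Lambda^k \prod_I \Pi^k_{I,\eps(I)},
\]
where $I$ runs over the blocks of $\alpha$. By \eqref{eq:norms},
\[
d^{-dk} \|\Pi^k_\alpha \psi\| \le \|D^k_\alpha \psi\| \le \|\Pi^k_\alpha \psi\|.
\]
When computing $\Pi^k_\alpha \psi$, we may omit the projection for any one block. Indeed, the vector obtained from the other projections is invariant under simultaneous permutations of all $d$ slots of the first $k$ factors, and the parities of the blocks have product~1.

Consider the following condition on $\alpha$, $\delta$ and $C$:
\begin{equation} \label{eq:star}
\|\Pi^k_\alpha \psi\| \ge C^{-m} \|\psi\| \quad \text{for some $k$ with $\delta m \le k \le m/2$.}
\end{equation}
It holds for a letter with one block, with $C=\dim L$ and $\delta=1/(3\dim L)$. To see this, project $\psi$ onto the sequence of $m$ labels for which the norm is largest. Some label occurs at least $m/\dim L$ times in that sequence, and $\psi$ is symmetric.

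We will show that if \eqref{eq:star} holds for $\alpha$, with $|\alpha|<\mu$ and $m$ large, then it holds for a simple letter with one more block. The new constants will depend only on the old ones and on $A$. As a letter has at most $d$ blocks, this proves the proposition.

Since $|\alpha|<\mu$, the function $y_\alpha$ vanishes on $X(\cC)$. By Lemma~\ref{lem:null}, $y_\alpha^l \in \fb$ for some $l \ge 1$. The numbers $\|D_\alpha^i \psi\|$ are weakly decreasing in $i$. They start at $\|\psi\|$, and at $i=k$ they are at least $(d^dC)^{-m}\|\psi\|$. By the pigeonhole principle there is $i$ with $k/2 \le i \le k-l$ such that $v=D^i_\alpha \psi$ satisfies
\[
\|D_\alpha^l v\| \ge b\|v\|,
\]
where $b>0$ depends only on $d$, $l$, $\delta$ and $C$.

Apply Proposition~\ref{prop:key} with $s=\lceil \eta i \rceil$, where $\eta \in (0,1)$ is a small constant. At least $m/2$ factors $U$ remain in $D_\alpha^l v$. So if $\eta$ is small and $m$ is large, the first term in the bound is at most $b\|v\|/2$. It follows that some pair $(c,K)$ has $\|Q^s_{c,K} v\| \ge b'\|v\|$, for a constant $b'>0$. The same inequality holds for $\chi=\Pi^i_\alpha \psi$. Let $I$ be the block of $\alpha$ of color $c$, and regard $K$ as a subset of $I$.

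Decompose $\chi=\sum_\lambda \chi_\lambda$ under the action of $\fS_i$ on the $K$-parts. At least $(b')^2\|\chi\|^2/2$ of the squared norm comes from shapes with $\lambda_1 \ge s$, or at least this much comes from shapes with $\lambda^\dagger_1 \ge s$. Put $\eps=1$ in the first case and $\eps=-1$ in the second. We treat the first case; for the second, transpose all partitions.

Permutations of the $I$-parts fix $\chi$ up to sign, so $g \mapsto \langle g\chi,\chi \rangle$ is a class function on $\fS_i$. Therefore
\[
\| \Pi^s_{K,\eps} \chi \|^2=\sum_\lambda \frac{f^{\lambda/(s)}}{f^\lambda} \|\chi_\lambda\|^2,
\]
where $f^{\lambda/(s)}$ is the dimension of the $\fS_s$-invariants in the Specht module. Suppose $\lambda_1 \ge s$, and let $\ol{\lambda}$ be $\lambda$ without its first row. Counting standard tableaux gives $f^{\lambda/(s)} \ge f^{\ol{\lambda}}$ and $f^\lambda \le 2^i f^{\ol{\lambda}}$. Thus
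\begin{equation} \label{eq:refine}
\| \Pi^s_{K,\eps} \chi \|^2 \ge 2^{-i-1} (b')^2 \|\chi\|^2.
\end{equation}

Let $\alpha'$ be obtained from $\alpha$ by cutting $I$ into $K$, with parity $\eps$, and $I \setminus K$, with parity $\eps \cdot \eps(I)$. Let $\Xi^i$ be $\Pi^i_\alpha$ with the projection for $I$ omitted. It commutes with $\Pi^s_{K,\eps}$, and $\Xi^i=\Xi^i \Xi^s$. By the remark on omitting a block, applied to both $\alpha$ and $\alpha'$,
\[
\Pi^s_{K,\eps} \chi=\Xi^i \, \Pi^s_{K,\eps} \, \Xi^s \psi=\Xi^i \, \Pi^s_{\alpha'} \psi.
\]
So $\|\Pi^s_{\alpha'}\psi\| \ge \|\Pi^s_{K,\eps}\chi\|$. We have $\|\chi\| \ge C^{-m}\|\psi\|$ and $\eta\delta m/2 \le s \le m/2$. Hence \eqref{eq:refine} gives \eqref{eq:star} for $\alpha'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rough}]
If $\mu=\infty$, Proposition~\ref{prop:cut} shows that $G_m=0$ for all large $m$ and all $V$. Now suppose $\mu<\infty$. For large $m$, the maps
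\[
D^k_\alpha \colon G_m \to B^{(k,\ldots,k)} \otimes G_{m-k} \qquad (\text{$\alpha$ simple}, \ |\alpha| \ge \mu, \ \delta m \le k \le m)
\]
are jointly injective. Take $V=\bC^{dm}$ and pass to the $(1,\ldots,1)$ weight spaces. Since $h(B^{(k,\ldots,k)})=(k!)^{-|\alpha|}$, we obtain
\[
a_m \le C' \sum_{\delta m \le k \le m} a_{m-k}/(k!)^\mu
\]
for a constant $C'$. Thus $\ol{a}_m=(m!)^\mu a_m$ satisfies $\ol{a}_m \le C' m 2^{\mu m} \max_{k \ge \delta m} \ol{a}_{m-k}$. By induction, $\ol{a}_m \le C_0^m$ if $C_0$ is large enough.
\end{proof}

For the sharp bound, we will need to cut almost all of the factors.

\begin{corollary} \label{cor:most}
Suppose $\mu<\infty$, and let $0<\eps<1$. There are a palette $\cC$ and a constant $C$ with the following property. If $m$ is large and $\psi \in G_m$, then there are $k \ge (1-\eps)m$ even letters $\alpha_1,\ldots,\alpha_k$, each with at least $\mu$ blocks, such that
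\[
\|D_{\alpha_1} \cdots D_{\alpha_k} \psi\| \ge C^{-m} \|\psi\|.
\]
\end{corollary}

\begin{proof}
We may assume $\psi \ne 0$. Apply Proposition~\ref{prop:cut} repeatedly, as long as more than $\eps m$ factors $U$ remain. In each round use new colors, and absorb the blocks of earlier rounds into $\cH$. If $(1-\delta)^r \le \eps$ then there are at most $r$ rounds, so $rd$ colors of each size and parity suffice. By \eqref{eq:norms}, merging the blocks of a new round with the old ones multiplies the squared norm by at least $2^{-dm}$.
\end{proof}

\section{The upper bound} \label{s:upper}

Assume from now on that $\mu<\infty$, and keep the notation $\ol{a}_m=(m!)^\mu a_m$.

\begin{proposition} \label{prop:upper}
We have $\limsup_{m \to \infty} \ol{a}_m^{\,1/m} \le \theta$.
\end{proposition}

We begin with a criterion for a point to lie in $\Delta(\cC)$. Give $\bC[Y_\mu]_k$ the inner product it has as the space of symmetric tensors in $(Y_\mu^*)^{\otimes k}$. For a homogeneous polynomial $q$, let $q^*$ be the adjoint of multiplication by $q$.

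\begin{lemma} \label{lem:limit}
Let $u_i \in \bC[Y_\mu]_{k_i}$ be unit vectors, with $k_i \to \infty$. Suppose that $u_i$ is a lowest weight vector for $\Gamma$ of weight $-\lambda^{(i)}$, and that $\lambda^{(i)}/k_i \to p$. Suppose also that $\|q^* u_i\| \to 0$ for each $q$ in a set of homogeneous polynomials whose zero locus is $X_\mu(\cC)$. Then $p \in \Delta(\cC)$.
\end{lemma}

\begin{proof}
Let $x_\alpha$ be multiplication by $y_\alpha$. It has norm at most~1, and in degree $k$ its adjoint is $k^{-1} \partial/\partial y_\alpha$. So in degree $k$ we have $\sum x_\alpha x_\alpha^*=1$, and the commutators $[x_\alpha^*,x_{\alpha'}]$ have norm $O(1/k)$.

Pass to a subsequence along which $\langle Tu_i,u_i \rangle$ converges for every noncommutative polynomial $T$ in the $x_\alpha$ and $x_\alpha^*$. The limit is a state on the commutative algebra generated by the $y_\alpha$ and $\ol{y}_\alpha$, in which these generators are bounded and $\sum |y_\alpha|^2=1$. By the spectral theorem, it is integration against a probability measure $\omega$ on the unit sphere of $Y_\mu$. We have $\int |q|^2 \, d\omega=\lim \|q^*u_i\|^2=0$ for the given polynomials $q$, so $\omega$ is supported on $X_\mu(\cC)$.

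An element $\xi$ of the Lie algebra of $\Gamma$ acts in degree $k$ as $-k \sum \xi_{\alpha\alpha'} x_{\alpha'} x_\alpha^*$. So for any scalar $t$,
\[
\lim_i \| (\xi/k_i+t) u_i \|^2=\int | t-\langle \xi y,y \rangle |^2 \, d\omega.
\]
Take $(\xi,t)=(e_{jj},p_j)$, and then $(\xi,t)=(e_{jj'},0)$ with $j>j'$. In both cases the left side vanishes. Since $\langle e_{j'j}y,y \rangle$ is the conjugate of $\langle e_{jj'}y,y \rangle$, almost every $y$ satisfies $\langle e_{jj'}y,y \rangle=\delta_{jj'}p_j$ for all matrix units.
\end{proof}

Now suppose $\theta<\infty$, as we may. Fix $0<\eps<1/4$, and let $\cC$ be the palette of Corollary~\ref{cor:most}. Put $s=\lceil m/\sqrt{\log m} \rceil$. Let $\Pi_\lambda$ be the projection of $B$ onto its $\lambda$-isotypic component for $\Gamma$. We consider three families of maps on $G_m$. In each of them, $\alpha_1,\ldots,\alpha_k$ are even letters and $k \le m$.
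\begin{enumerate}
\item[(i)] The maps $D_{\alpha_1} \cdots D_{\alpha_k}$, where every $\alpha_i$ has at least $\mu$ blocks and at least $s$ of them have more.
\item[(ii)] The maps $Q^s_{c,K} D_{\alpha_1} \cdots D_{\alpha_k}$, where every $\alpha_i$ has $\mu$ blocks.
\item[(iii)] The maps $\Pi_\lambda D_{\alpha_1} \cdots D_{\alpha_k}$, where every $\alpha_i$ has $\mu$ blocks, $k \ge (1-3\eps)m$, and $\Psi(\lambda/k) \le \theta+\eps$.
\end{enumerate}

\begin{lemma} \label{lem:inj}
For large $m$, the maps in these three families are jointly injective.
\end{lemma}

\begin{proof}
Suppose not. Then for infinitely many $m$ there is a unit vector $\psi \in G_m$ killed by all of them. All asymptotics below refer to this sequence. Define
\[
v_k=\sum_{\alpha_1,\ldots,\alpha_k} y_{\alpha_1} \cdots y_{\alpha_k} \otimes D_{\alpha_1} \cdots D_{\alpha_k} \psi \ \in \ \bC[Y_\mu]_k \otimes B^{\mu k} \otimes G_{m-k},
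\]
where the sum is over even letters with $\mu$ blocks. As a function on $Y_\mu$, this sends $y$ to $(y^k \otimes 1)\psi$. Hence $v_k$ is invariant under $\Gamma$. Since the $D_\alpha$ commute, we have
\[
\|v_k\|^2=\sum_{\alpha_1,\ldots,\alpha_k} \|D_{\alpha_1} \cdots D_{\alpha_k}\psi\|^2, \qquad q^* v_k=D_q v_{k-l}
\]
for $q \in \bC[Y_\mu]_l$. In particular, $\|v_k\| \le (\dim Y_\mu)^{m}$.

Take the letters given by Corollary~\ref{cor:most}. Since the maps (i) kill $\psi$, fewer than $s$ of these letters have more than $\mu$ blocks. Omitting a letter cannot decrease the norm. As $s=o(m)$, we conclude that $\|v_{k_0}\| \ge C^{-m}$ for $k_0=\lfloor (1-2\eps)m \rfloor$.

By \eqref{eq:proj}, a polynomial in $\bC[Y_\mu]$ that vanishes on $X_\mu(\cC)$ also vanishes on $X(\cC)$. So by Lemma~\ref{lem:null}, some power of the ideal of $X_\mu(\cC)$ lies in $\fb$. Let $W$ be the part of this power in a large degree $l$. Then $W$ is stable under $\Gamma$, is contained in $\fb$, and has zero locus $X_\mu(\cC)$. Let $q_1,\ldots,q_r$ be an orthonormal basis of $W$.

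Our bounds on $\|v_k\|$ and the pigeonhole principle give an integer $k$, with $(1-3\eps)m+l \le k \le k_0$, such that
\[
v_k \ne 0, \qquad \|v_{k-l}\|=O(\|v_k\|).
\]
Apply Proposition~\ref{prop:key} to $v_{k-l}$, with $\cH=\bC[Y_\mu]_{k-l}$. The terms involving $Q^s_{c,K}$ vanish, because the maps (ii) kill $\psi$. At least $2\eps m$ factors $U$ remain, and $s=o(k)$. Therefore $\|q_i^* v_k\|=o(\|v_k\|)$ for each $i$.

The positive semidefinite operator $H=\sum_i q_i q_i^*$ on $\bC[Y_\mu]_k$ commutes with the unitary subgroup of $\Gamma$, and so with $\Gamma$. We have just shown that $\langle Hv_k,v_k \rangle=o(\|v_k\|^2)$. Since $v_k$ is invariant, its component in the part of $\bC[Y_\mu]_k$ dual to $\lambda$ is $\Pi_\lambda v_k$. This vanishes when $\Psi(\lambda/k) \le \theta+\eps$, because the maps (iii) kill $\psi$. Hence $H$ has an eigenvalue $o(1)$ on the part dual to some $\lambda$ with $\Psi(\lambda/k)>\theta+\eps$.

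Choose a unit lowest weight vector of weight $-\lambda$ in this eigenspace, and pass to a subsequence along which $\lambda/k$ converges to some $p$. By Lemma~\ref{lem:limit}, $p \in \Delta(\cC)$. But $\Psi(p) \ge \theta+\eps$, contradicting the definition of $\theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The $D_\alpha$ commute, so the three families contain $m^{O(1)}$ distinct maps. Each is an equivariant map $G_m \to Z \otimes G_{m-k}$ for a subobject $Z \subset B$. By Lemma~\ref{lem:inj} and Theorem~\ref{thm:rough},
\[
a_m \le \sum h(Z) \frac{C_0^{m-k}}{((m-k)!)^\mu},
\]
where the sum is over these maps.

In family (i), we have $Z=B^{\bk}$ with $\mu k+s \le |\bk| \le dm$. So $h(Z) \le e^{O(m)}/((k!)^\mu s!)$.

In family (ii), we have $Z=Q^s_{c,K}B^{\bk}$ with $|\bk|=\mu k$. Put $n=k_c$. By the Cauchy formulas and \eqref{eq:h}, the color $c$ contributes $\sum (f^\lambda/n!)^2$ to $h(Z)$, where the sum is over partitions of $n$ with a row or column of length at least $s$. By the Robinson--Schensted correspondence, $\sum (f^\lambda)^2$ counts the permutations having a monotone subsequence of length $s$. There are at most $2\binom{n}{s}^2 (n-s)! \le 2^{n+1} n!/s!$ of these. So again $h(Z) \le e^{O(m)}/((k!)^\mu s!)$.

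Since $(s!)^{1/m} \to \infty$, the first two families do not affect the limit superior. For family (iii) we use Lemma~\ref{lem:count}, and obtain
\[
\limsup_m \ol{a}_m^{\,1/m} \le \limsup_m \max_{(1-3\eps)m \le k \le m} \Big( \binom{m}{k}^\mu (\theta+\eps)^k C_0^{m-k} \Big)^{1/m}.
\]
The constant $C_0$ is independent of $\eps$, so the right side tends to $\theta$ as $\eps \to 0$.
\end{proof}

\section{The lower bound} \label{s:lower}

\begin{proposition} \label{prop:lower}
The number $\theta$ is finite, and Theorem~\ref{thm:formula}(b) holds.
\end{proposition}

We will map $A$ to a tca whose growth is visibly large, and then show that the fiber of this map grows more slowly. Fix a palette $\cC$, let $R=\bC[X_\mu(\cC)]$ be the reduced coordinate ring, and put
\[
\wt{A}=(R \otimes B)^\Gamma.
\]
Considering the center of $\Gamma$ shows that $\wt{A}$ is purely even, and is the direct sum of the spaces $\wt{A}_{dk}=(R_k \otimes B_{dk})^\Gamma$.

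The {\bf type} of a pattern is its underlying set partition, together with the parities of the blocks. For a label $\ell$ and an even type $\pi$ on $[d]$ with $\mu$ blocks, put
\[
u_{\ell,\pi}=\sum_{\beta \text{ of type } \pi} y_{(\ell,\beta)} \otimes \beta, \qquad u_\ell=\sum_\pi u_{\ell,\pi}.
\]
The span of the patterns of a given type is stable under $\Gamma$, so these elements belong to $\wt{A}_d$. The $u_\ell$ define the tautological homomorphism $A \to \wt{A}$. Let $\ol{A}$ be the quotient of $\wt{A}$ by the ideal that they generate.

\begin{lemma} \label{lem:gen}
The tca $\wt{A}$ is generated by the $u_{\ell,\pi}$.
\end{lemma}

\begin{proof}
For a type $\pi$, let $B_\pi$ be the span of the patterns of that type. The space $R_k$ is a quotient of $(Y_\mu^*)^{\otimes k}$. The latter is a direct sum, over sequences of labels and types, of the duals of the spaces $B_\pi$ with $\pi=\pi_1 \sqcup \cdots \sqcup \pi_k$. Since $\Gamma$ is reductive, $\wt{A}_{dk}$ is spanned by the images of the corresponding spaces $\Hom_\Gamma(B_\pi,B_{dk})$. The restriction of $g \in \fS_{dk}$ to $B_\pi$ has image $g \cdot (u_{\ell_1,\pi_1} \cdots u_{\ell_k,\pi_k})$. So it suffices to show that permutations span $\Hom_\Gamma(B_\pi,B_{\pi'})$ for all types $\pi$ and $\pi'$.

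Let $P_{r,\eps}$ be the $\fS_r$-representation given by the part of $P$ of degree $r$ and parity $\eps$. Then $\Gamma=\prod \Aut_{\fS_r}(P_{r,\eps})$, and $B_\pi$ is the tensor product of one $P_{r,\eps}$ for each block. By considering the center, we may assume that $\pi$ and $\pi'$ differ by a permutation, and hence that $\pi=\pi'$. The image of $\Aut_{\fS_r}(P_{r,\eps})$ in $\End(P_{r,\eps}^{\otimes n})$ spans $(\End_{\fS_r}(P_{r,\eps})^{\otimes n})^{\fS_n}$, which is the commutant of $\fS_r \wr \fS_n$. The double centralizer theorem finishes the proof.
\end{proof}

In particular, $\ol{A}$ is finitely generated in degree $d$, and our earlier results apply to it.

\begin{lemma} \label{lem:fiber}
We have $\mu(\ol{A}) \ge \mu+1$.
\end{lemma}

\begin{proof}
Let $z$ be a homomorphism from $\wt{A}$ to the algebra $B'$ of some palette. Suppose that a pattern $\beta$ has coefficient $t \ne 0$ in $z(u_{\ell,\pi})$. We claim that each block $I$ of $\pi$ is a union of blocks of $\beta$, and that their parities multiply to the parity $\eps$ of $I$.

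Choose $N>\dim P_{|I|,\eps}$. For $g \in \fS_N$, let $g_I \in \fS_{dN}$ be the corresponding permutation of the $I$-parts of the $N$ consecutive intervals of length $d$. Write $\eps^g$ for $1$ if $\eps=1$, and for $\sgn(g)$ if $\eps=-1$. Since $\bigwedge^N P_{|I|,\eps}=0$, we have the relation
\[
\sum_{g \in \fS_N} \sgn(g) \, \eps^g \, g_I \cdot (u_{\ell,\pi})^N=0.
\]
Apply $z$ and take the coefficient of $\beta^N$.

Suppose that a block of $\beta$ meets both $I$ and its complement. Then $g_I^{-1} \beta^N$ has a block meeting two intervals whenever $g \ne 1$, so only $g=1$ contributes. The coefficient is then $t^N$, a contradiction. Thus $I$ is a union of blocks of $\beta$. If their total parity is $\eps'$, then $g_I \beta^N=(\eps')^g \beta^N$. The coefficient is therefore $t^N \sum_g \sgn(g) (\eps\eps')^g$, which vanishes only if $\eps'=\eps$. This proves the claim.

Now suppose that $\beta$ has at most $\mu$ blocks. By the claim, it has type $\pi$, and it does not occur in $z(u_{\ell,\pi'})$ for any other $\pi'$. So it has coefficient $t$ in $z(u_\ell)$, and $z$ does not factor through $\ol{A}$.
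\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By Nakayama's lemma, $\wt{A}$ is a quotient of $A \otimes \ol{A}$ as a polynomial functor. By Lemma~\ref{lem:fiber} and Theorem~\ref{thm:rough}, $a_j(\ol{A}) \le C_1^j/(j!)^{\mu+1}$ for some $C_1 \ge 1$. Therefore
\begin{equation} \label{eq:conv}
(n!)^\mu a_n(\wt{A}) \le \sum_{j=0}^n \binom{n}{j}^\mu \ol{a}_{n-j} \frac{C_1^j}{j!}.
\end{equation}

Let $p=\lambda/k$ be a rational point of $\Delta(\cC)$, written as in Theorem~\ref{thm:mumford}. Since $R$ is reduced, the dual of the representation of highest weight $N\lambda$ occurs in $R_{Nk}$ for every $N$. Given $m$, let $n$ be the largest multiple of $k$ with $n \le m$. By Lemma~\ref{lem:count}, the left side of \eqref{eq:conv} is at least $\Psi(p)^m e^{-o(m)}$.

Let $j$ index the largest term on the right. Since $\ol{a}_{n-j} \le C_0^m$, we have $j! \le e^{O(m)}$, and so $j=o(m)$. Thus $\binom{n}{j}^\mu C_1^j=e^{o(m)}$, and
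\begin{equation} \label{eq:lower}
\ol{a}_{n-j} \ge j! \, \Psi(p)^m e^{-o(m)}.
\end{equation}
In particular, $\Psi(p) \le C_0$. Rational points are dense in each $\Delta(\cC)$, so $\theta \le C_0$.

Proposition~\ref{prop:upper} and \eqref{eq:lower} now give $j! \le (\theta/\Psi(p))^m e^{o(m)}$. As $j=o(m)$, we also have $m^j \le j! \, e^{o(m)}$. Hence $m'=n-j$ satisfies
\[
(m-m') \log m \le m \log(\theta/\Psi(p))+o(m), \qquad \ol{a}_{m'} \ge \Psi(p)^m e^{-o(m)}.
\]
We can choose $\cC$ and $p$ with $\Psi(p)$ arbitrarily close to $\theta$. Letting $\Psi(p)$ tend to $\theta$ slowly enough as $m \to \infty$ gives Theorem~\ref{thm:formula}(b).
\end{proof}

\section{Proofs of the main theorems} \label{s:proofs}

\subsection{Algebraicity}

To finish the proof of Theorem~\ref{thm:formula}, it remains to study the number $\theta$.

\begin{lemma} \label{lem:onepalette}
There is a palette $\cC_0$ such that $\theta$ is the maximum of $\Psi$ on $\Delta(\cC_0)$.
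\end{lemma}

\begin{proof}
Let $p \in \Delta(\cC)$ be given by the unit vector $y$. Suppose that $p$ has exactly $r \ge 2$ nonzero coordinates among those belonging to $E=E_{\nu,\eps}$. For $j$ in the basis of $E$, let $\partial_j y$ be the contraction of $y$ with the dual basis vector. Up to a positive scalar, $\langle e_{jj'}y,y \rangle=\langle \partial_{j'}y,\partial_j y \rangle$. So $\partial_j y=0$ when $p_j=0$, and the other $r$ contractions are linearly independent.

Hence some $r \times r$ minor of the matrix of contractions is nonzero at $y$. This minor is a polynomial of degree $r$ on $Y_\mu$. It lies in a quotient of $\bigwedge^r E^* \otimes Z^*$, where $Z$ is a polynomial representation of $\Gamma$. By Theorem~\ref{thm:mumford}, $\Delta(\cC)$ therefore contains a point $p'=\lambda/r$ with at least $r$ coordinates that are at least $1/r$. Since $\sum p'_j=\mu$, at least $r/2$ of these are at most $2\mu/r$. Using $w_j \ge 1/d!$ and $p'_j \le \mu$, we find
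\[
\log \theta \ge \sum_j p'_j \log(w_j/\mu)+\sum_j p'_j \log(\mu/p'_j) \ge -\mu \log(\mu \, d!)+\tfrac{1}{2} \log(r/2).
\]

As $\theta$ is finite, $r$ is bounded by some $r_0 \ge 1$ that does not depend on $\cC$. Let $\cC_0$ have $r_0$ colors of each size and parity. The vector $y$ involves at most $r_0$ basis vectors of each $E_{\nu,\eps}$. So it can be carried isometrically to a point of $X_\mu(\cC_0)$ with the same nonzero $p_j$. Thus $\theta$ is the supremum of $\Psi$ on the compact set $\Delta(\cC_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
By Theorem~\ref{thm:rough} and Propositions~\ref{prop:upper} and~\ref{prop:lower}, only the assertions about $\theta$ remain. By Lemma~\ref{lem:onepalette} and Theorem~\ref{thm:mumford}, $\theta=\Psi(p)$, where $p$ maximizes $\Psi$ on a rational polytope. Let $F$ be the face containing $p$ in its relative interior. Any coordinate that vanishes at $p$ vanishes on $F$, and we discard these coordinates.

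Every vector $v$ parallel to $F$ has $\sum v_j=0$. So the condition that $p$ is a critical point of $\log \Psi$ on $F$ reads
\begin{equation} \label{eq:crit}
\prod_j (w_j/p_j)^{v_j}=1 \qquad \text{for all $v$ parallel to $F$.}
\end{equation}
It suffices to impose this for finitely many integral vectors $v$. Since $\log \Psi$ is strictly concave, $p$ is the only solution in the relative interior of $F$. Thus $\{p\}$ is a semialgebraic set defined over $\bQ$, and the $p_j$ are algebraic. Finally, let $q$ be a rational point of $F$. Taking $v=p-q$ in \eqref{eq:crit} gives $\theta=\prod_j (w_j/p_j)^{q_j}$, which is algebraic.
\end{proof}

\subsection{Arbitrary modules} \label{ss:mainproof}

Let $A$ and $M$ be as in Theorem~\ref{thm:main}. They are defined over a countable subfield of the ground field, and this subfield embeds in $\bC$. The same applies to any countable collection of modules and ideals, so we may work over $\bC$.

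Put $g(n)=\kappa^n (n!)^{1-\sigma}$, where $0<\sigma \le 1$ and $\kappa>0$. Say that an object $M$ {\bf has growth $(\sigma,\kappa)$} if the following two conditions hold:
\begin{itemize}
\item $\dim M_n \le g(n) e^{o(n)}$;
\item for each $n$ there is $n' \le n$, with $n-n'=o(n/\log n)$, such that $\dim M_{n'} \ge g(n)e^{-o(n)}$.
\end{itemize}
By Theorem~\ref{thm:formula} and Stirling's formula, a tca of infinite length that is finitely generated in a single degree $d$ has growth
\begin{equation} \label{eq:sigmakappa}
\sigma=\mu/d, \qquad \kappa=(d^\mu \theta)^{1/d}.
\end{equation}

\begin{lemma} \label{lem:asymp}
If $M$ has growth $(\sigma,\kappa)$, then both formulas in Theorem~\ref{thm:main} hold.
\end{lemma}

\begin{proof}
Dimensions are integers, so $\kappa \ge 1$ if $\sigma=1$. Thus $g$ is eventually nondecreasing, and the first formula follows. For the second, recall that $\log \sum_n x^n/(n!)^\sigma \sim \sigma x^{1/\sigma}$ as $x \to +\infty$. Taking $x$ slightly larger than $\kappa t$ gives the upper bound. For the lower bound, keep only the term of $\rH_M(t)$ of degree $n'$, where $n=\lfloor (\kappa t)^{1/\sigma} \rfloor$.
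\end{proof}

\begin{lemma} \label{lem:faithful}
If a tca $A'$ has growth $(\sigma,\kappa)$, then so does every finitely generated faithful $A'$-module $M$.
\end{lemma}

\begin{proof}
Suppose that $M$ is generated in degrees at most $r$. Then
\[
\dim M_n \le \sum_{j \le r} \binom{n}{j} \dim(M_j) \dim(A'_{n-j}).
\]
An element of $A'_n$ that kills the generators kills $M$. So $A'_n$ embeds in $\bigoplus_{j \le r} \Hom(M_j,M_{n+j})$. Polynomial factors and bounded shifts in degree do not affect growth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $D=d!$, and let $A' \subset A$ be the subalgebra generated by $A_D$. Any product of $D/i$ generators of degree $i$ lies in $A_D$. So $A/A'_+A$ has finite length, and $A$ is a finitely generated $A'$-module. Let $\fa$ be the annihilator of $M$. Then $M$ is finitely generated and faithful over $A'/(A' \cap \fa)$. This tca is generated in the single degree $D$ and has infinite length. By \eqref{eq:sigmakappa} and Lemmas~\ref{lem:asymp} and~\ref{lem:faithful}, the two formulas hold, with $\sigma$ rational and $\kappa$ algebraic.

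In the algebra $B$ of a palette, a product of nonzero subobjects is nonzero. So any homomorphism $A' \to B$ that kills $A' \cap \fa$ also kills the intersection of $A'$ with the radical of $\fa$. Hence $\mu$ and $\theta$ depend only on this radical, and so do $\sigma$ and $\kappa$.

It remains to bound the denominator of $\sigma$. We may replace $M$ by $A/\fa$, and so assume that $M=A$. Let $A^{(i)}$ be the subalgebra generated by $A_i$. For $t>0$ and $1 \le i \le d$,
\[
\rH_{A^{(i)}}(t) \le \rH_A(t) \le \prod_{j=1}^d \rH_{A^{(j)}}(t).
\]
So $\sigma$ is the least of the exponents of those $A^{(i)}$ that have infinite length. By \eqref{eq:sigmakappa}, the exponent of $A^{(i)}$ has the form $a/i$ with $1 \le a \le i$.
\end{proof}

\section{Examples and applications} \label{s:ex}

\subsection{The possible exponents}

Let $\alpha$ be a simple letter with $a$ even blocks on a set of size $b$. The subalgebra of $B$ that it generates is $\bigoplus_m B^{(m,\ldots,m)}$, whose Hilbert series is $\sum_m t^{bm}/(m!)^a$. So every exponent $\sigma=a/b$ allowed by Theorem~\ref{thm:main} occurs. Since the largest allowed value below~1 is $1-1/d$, we obtain a gap above exponential growth.

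\begin{corollary}
Let $A$ and $M$ be as in Theorem~\ref{thm:main}. Then either $\dim M_n \le e^{O(n)}$, or $\sum_{i \le n} \dim M_i \ge e^{-O(n)} (n!)^{1/d}$ for large $n$.
\end{corollary}

\begin{example}
Take $d=1$, and let $A$ have infinite length. Then $\mu=1$, and a point of $X_1(\cC)$ is a linear map from $L$ to the span of the even colors. For a map of rank $r$, the largest value of $\Psi$ on its orbit is $r$. So $\kappa$ is the largest rank of a point. This recovers the leading exponential in the theorem of \cite{delta} that $\rH_A$ is a polynomial in $t$ and $e^t$.
\end{example}

\subsection{The effect of one relation} \label{ss:gap}

\begin{corollary} \label{cor:gap}
Let $\lambda$ be a partition of $d \ge 2$, and let $\fa$ be a nonzero ideal of $\Sym(\bS_\lambda(\bV))$. Then the quotient $A$ satisfies $\dim A_n \le e^{O(n)} (n!)^{1-2/d}$.
\end{corollary}

\begin{proof}
We may assume that $\fa$ is proper. Suppose that $\mu=1$. A nonzero point of $X_1(\cC)$ is a nonzero even map $\bS_\lambda(\bV) \to P$, which must be injective. It extends to an injection $\Sym(\bS_\lambda(\bV)) \to B$ that kills $\fa$, a contradiction. So $\mu \ge 2$, and Theorem~\ref{thm:rough} applies.
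\end{proof}

In degree $n=dm$, this bound is $e^{O(m)} m^{(d-2)m}$. A Gr\"obner argument based on one leading term would instead count the ordered $d$-uniform matchings with $m$ edges that avoid a pattern. Already for a $d$-partite pattern with two edges, there are $e^{O(m)} m^{(d-1-1/(d-1))m}$ of these \cite[Theorem~1.13]{ajks}. For $d \ge 3$ this is much larger than the bound in Corollary~\ref{cor:gap}.

\subsection{Forms of bounded strength}

Fix $d \ge 3$ and integers $r_e \ge 0$ for $1 \le e<d/2$, not all zero. Consider the forms of degree $d$ that can be written as
\[
\sum_e \sum_{i=1}^{r_e} g_{e,i} h_{e,i}, \qquad \deg g_{e,i}=e, \quad \deg h_{e,i}=d-e.
\]
Let $A$ be the coordinate ring of the closure of this set, a quotient of $\Sym(\Sym^d(\bV))$. We can find its growth without knowing its equations.

\begin{proposition}
Let $M$ be a finitely generated faithful $A$-module. More generally, let $M$ be any finitely generated $\Sym(\Sym^d(\bV))$-module whose annihilator has radical the ideal of $A$. Then
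\[
\log \rH_M(t) \sim 2 \Big( \sum_e \frac{r_e}{\sqrt{e! \, (d-e)!}} \Big) t^{d/2}.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, we may assume that $M=A$. Put $c_e=r_e/\sqrt{e!(d-e)!}$. The parametrization embeds $A$ in
\[
\bigotimes_e \bigoplus_{m \ge 0} \Sym^m(\bC^{r_e} \otimes \Sym^e \bV) \otimes \Sym^m(\bC^{r_e} \otimes \Sym^{d-e} \bV).
\]
This has Hilbert series $\prod_e \sum_m (c_e^2 t^d)^m/(m!)^2$, which gives the upper bound and shows that $\mu \ge 2$.

The parametrization is itself a point with two blocks, so $\mu=2$. Rescaling the $g_{e,i}$ gives a point of the moment polytope for each probability vector $(x_e)$ supported where $r_e>0$. This point has the coordinate $x_e/r_e$ at each $g_{e,i}$ and $h_{e,i}$. There $\Psi=\prod_e (c_e/x_e)^{2x_e}$, whose maximum is $(\sum_e c_e)^2$. So $\theta \ge (\sum_e c_e)^2$. By \eqref{eq:sigmakappa} we have $\log \rH_A(t) \sim 2\theta^{1/2}t^{d/2}$, which gives the lower bound.
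\end{proof}

For $d=3$ and $r_1=1$, we obtain $\log \rH_A(t) \sim \sqrt{2} \, t^{3/2}$. This is the example of reducible cubics from the introduction.

\end{document}
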